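# A short proof of Nie's theorem on Epstein–Penner metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie proved that the boundary metrics of Epstein–Penner convex hulls in anti-de Sitter, Minkowski and de Sitter space parametrize cone metrics, and that changes of decoration correspond to discrete conformal changes. We give a short proof that treats the three curvatures together. Its main point is that the distance to the apex of the light cone is an intrinsic function of the boundary metric. This also gives a closed formula for the inverse map.

## 1. Introduction

### The theorem

Let $S$ be a closed connected oriented surface. Let $V\subset S$ be a set of $n\ge1$ points with $\chi(S\setminus V)<0$. Metrics are considered up to isotopy fixing $V$. For $K=-1,0,1$, put $s(t)=\sinh t,\ t,\ \sin t$ respectively.

**Cone metrics.** Let $\mu$ be a metric of curvature $K$ on $S$ with cone points in $V$. A *triangulation* of $\mu$ is a geodesic triangulation with vertex set $V$ and convex faces. For $K=1$, convex means that each face embeds in an open hemisphere. Loops and self-glued faces are allowed.

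Let $\mathcal M_K$ be the set of all such metrics if $K\le0$, and the set of those admitting a triangulation if $K=1$.

A triangle is *cyclic* if it is inscribed in a round disk. A triangulation is *Delaunay* if its faces are cyclic and, whenever two adjacent faces are developed side by side, the open circumdisk of one contains no vertex of the other.

*Discrete conformality* is the equivalence relation on $\mathcal M_K$ generated by *vertex scalings*. Two metrics differ by a vertex scaling if they have isotopic Delaunay triangulations and there is $u\in\mathbb R^V$ such that the two lengths of each edge $e=ij$ satisfy
$$s(\ell'_e/2)=\exp\big(\tfrac{u_i+u_j}2\big)\,s(\ell_e/2).$$

**Convex hulls.** Give $\mathbb R^3$ the form $x\cdot y=x_1y_1+x_2y_2-x_3y_3$. Let $F=\{x\cdot x\le0,\ x_3\ge0\}$ and $\mathbb H^2=F\cap\{x\cdot x=-1\}$. A *Lorentz transformation* is a linear isometry preserving $F$.

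A *decorated metric* $(h,c)$ is a complete finite-area hyperbolic metric $h$ on $S\setminus V=\mathbb H^2/\Gamma$, together with a horocycle at each cusp. The lifted horocycles are $\{y\in\mathbb H^2:x\cdot y=-1\}$, where $x$ ranges over a $\Gamma$-invariant set $C\subset\partial F\setminus\{0\}$. Let $E$ be the closed convex hull of $C$, and put $\Sigma=(\partial E\setminus\partial F)\cup C$.

On $\{1+Kx\cdot x>0\}$ put $N=\sqrt{1+Kx\cdot x}$. Let $g_K$ be the pullback of the form $dx\cdot dx+K\,dw^2$ on $\mathbb R^3\times\mathbb R$ under
$$x\mapsto (x,1)/N.$$
This is the anti-de Sitter, Minkowski or de Sitter metric in the projective model.

Let $\mathcal D_K$ be the set of all decorated metrics if $K\le0$, and the set of those with $\mathbb H^2\subset\operatorname{int}E$ if $K=1$. For $(h,c)\in\mathcal D_K$, the *Epstein–Penner metric* $\Psi(h,c)$ is the metric induced by $g_K$ on $\Sigma/\Gamma$. We identify this quotient with $S$ by radial projection.

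**Theorem (Nie [N]).** *For each $K\in\{-1,0,1\}$, the map $\Psi:\mathcal D_K\to\mathcal M_K$ is a bijection. The metrics $\Psi(h,c)$ and $\Psi(h',c')$ are discretely conformal if and only if $h=h'$.*

### Previous work

Nie's proof is the only one I know of the full statement. He notes that the Euclidean construction was known to experts; see also [L]. His direct proof compares convexity with the Delaunay condition by computing lengths of elliptic arcs on the light cone. It also relies on:

- existence and uniqueness of Delaunay decompositions in the three geometries;
- the parallel theory for decorated surfaces, with Penner's cell decomposition [P];
- the determination of a cyclic polygon by its sides;
- Akiyoshi's finiteness theorem [A].

For $K=0,-1$, a bijection with the same conformality property was built cell by cell in [GLSW, GGLSW], using trigonometric forms of the Delaunay condition and Ptolemy identities. The underlying link with cusped surfaces is due to [BPS]. Spherical Delaunay theory is developed in [IPW] through hyperbolic cone-polyhedra, and with circles at the vertices in [BL].

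### What is new

The theorem is Nie's; the contribution here is a simpler proof. Each cone metric $\mu$ carries a canonical function $f=f_\mu$. For $K=0$ it is minus one half of the power of a point with respect to its Delaunay circumcircle. We show that on $\Sigma$, for every $K$, this is an explicit increasing function of the distance to the apex. It follows that
$$\boxed{\,h=\frac{\mu}{\sigma}+\frac{df^2}{\sigma^2},\qquad \sigma=f\,(2+Kf).\,}\tag{1}$$

This formula gives injectivity. A normal derivative of the same function identifies convexity with the Delaunay condition. The statement on conformality then follows from a small perturbation and connectedness.

None of the four results listed above is quoted. The only part of them that we need is the existence of one Delaunay triangulation. A reader who takes this as known, as [N] does, can stop after Section 4. Section 5 proves it with the same function.

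**Borrowed ideas.** Bobenko and Izmestiev [BI, §2] used the distance to an apex in a similar way for Euclidean polytopes. Lemmas 1 and 5 adapt their arguments, which have roots in [D] and [ILTC]. Lemma 2 (apart from its assertion about $P$), the statement of Lemma 3(b), and the monotonicity of hulls in the decoration appear in [N] and are reproved here. Lemma 3(a) and the perturbation of a polyhedral subdivision are standard convexity arguments. For $K=0$, formula (1) is the metric of the graph of $\sqrt{2f}$ in the upper half-space, which is the surface of [BPS]. It can be read as a Wick rotation in the spirit of [BB].

### The three facts we quote

The first is what makes the definition of $\Psi$ meaningful.

**(F1)** [EP, §3] The surface $\Sigma$ is a union of faces of $E$. Each is a compact convex polygon with vertices in $C$, lying in a spacelike plane $\{\phi=1\}$, where $\phi$ is linear and $\phi\ge1$ on $E$. Radial projection maps $\Sigma\setminus C$ homeomorphically onto $\mathbb H^2$. The faces project to a decomposition of $S\setminus V$ into finitely many ideal polygons. Moreover $E=[1,\infty)\,\Sigma$.

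The *$\lambda$-length* of an ideal edge with ends $x,y\in C$ is $\lambda(x,y)=\sqrt{-x\cdot y/2}$.

**(F2)** [P, Theorem 3.1, existence part] Given a topological triangulation of $(S,V)$ and positive numbers on its edges, some decorated metric realizes it as an ideal triangulation with these $\lambda$-lengths. (One glues decorated ideal triangles. The horocyclic arcs close up, so the metric is complete.)

**(F3)** [I, Proposition 4] For $K\le0$, every $\mu\in\mathcal M_K$ has some triangulation.

## 2. The function of a cone metric

Let $X$ be the component of $\{K(z_1^2+z_2^2)+z_3^2=1\}$ through $(0,0,1)$, with the metric $dz_1^2+dz_2^2+K\,dz_3^2$. This is the model surface of curvature $K$. Its lines are its sections by linear planes. A convex triangle is its intersection with the cone spanned by three linearly independent points of $X$.

Put $q=K$ if $K\neq0$, and $q=(z_1^2+z_2^2)/2$ if $K=0$. A *power function* on $X$ is a function
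$$p=(\text{linear form})-q.$$
This class is invariant under isometries. Two power functions differ by a linear form, so
$$p\le p'\text{ at the vertices of a triangle}\ \Longrightarrow\ p\le p'\text{ on the triangle}.\tag{2}$$

Each triangle $\Delta$ has a unique power function $p_\Delta$ vanishing at its vertices. If $\Delta$ is cyclic, then $\{p_\Delta>0\}$ is its open circumdisk, as one sees by moving the centre to $(0,0,1)$. For a triangulation $T$ of $\mu$, the functions $p_\Delta$ agree along edges and define a continuous function $f_T$ on $S$ that vanishes on $V$.

Develop the two faces $\Delta_1,\Delta_2$ at an edge $e$ side by side. Let $p_i$ be their power functions and $v_i$ their vertices opposite $e$. The linear form $p_2-p_1$ vanishes on the line of $e$, and $p_2(v_2)=0$. Hence the following are equivalent:

1. $p_1(v_2)\le0$;
2. $p_1\le p_2$ on the side of that line containing $\Delta_2$;
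3. $\partial_\nu p_1\le\partial_\nu p_2$ at some point of $e$, where $\nu$ is the unit normal pointing into $\Delta_2$.

In that case we call $e$ *good*. The condition is symmetric in the two faces. A triangulation is Delaunay exactly when its faces are cyclic and its edges are good.

**Lemma 1.** *Suppose that all edges of $T$ are good.*

*(a) Let a geodesic segment start inside a face $\Delta$ and end at $y$. Suppose it meets $V$ at most at $y$, and is shorter than $\pi$ if $K=1$. Develop it together with $\Delta$, and let $\tilde y\in X$ be its endpoint. Then $p_\Delta(\tilde y)\le f_T(y)$.*

*(b) For every triangulation $T'$ of $\mu$, we have $f_T\le f_{T'}$.*

*In particular, all Delaunay triangulations of $\mu$ give the same function, which we denote by $f_\mu$.*

*Proof.* (a) Unfold the successive faces $\Delta=\Delta_0,\dots,\Delta_k$ along the segment. The segment meets the line of each crossed edge only once, so $\tilde y$ lies on the far side of each of these lines. Therefore
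$$p_{\Delta_0}(\tilde y)\le\dots\le p_{\Delta_k}(\tilde y)=f_T(y).$$

(b) Let $x$ lie inside a face $\Delta$ of $T$ and inside a face $\Delta'$ of $T'$. Develop both faces so that they agree near $x$. Apply (a) to the segments in $\Delta'$ from $x$ to its vertices. At these vertices we get $p_\Delta\le0=p_{\Delta'}$. By (2), $f_T(x)\le f_{T'}(x)$. Such points $x$ are dense. ∎

## 3. The same function in the light cone

On $F\cap\{1+Kx\cdot x>0\}$ put $\tau=\sqrt{-x\cdot x}$ and
$$P=\begin{cases}\tau^2/2,&K=0,\\ K(1/N-1),&K=\pm1,\end{cases}\qquad\quad \sigma=P(2+KP)=\frac{\tau^2}{N^2}.$$
Then $P$ is a function of $\tau$, with $dP/d\tau=\tau/N^3>0$ for $\tau>0$. Lorentz transformations preserve $P$ and $g_K$.

Write $x=\tau y$ with $y\in\mathbb H^2$. Then $(x,1)/N=(\sqrt\sigma\,y,\ 1+KP)$ and $(d\sqrt\sigma)^2=(\sigma^{-1}+K)\,dP^2$. Hence
$$g_K=\sigma\,g_{\mathbb H^2}-\frac{dP^2}{\sigma}.\tag{3}$$

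Call a flat triangle with vertices on $\partial F$ *admissible* if a Lorentz transformation moves it into a plane $x_3=R$ with $R>0$ and $KR^2<1$.

**Lemma 2.** *An admissible triangle, with the metric $g_K$, is isometric to a convex cyclic triangle $\Delta\subset X$, and every such $\Delta$ arises. The isometry carries $P$ to $p_\Delta$. A side with ends $x,y$ and length $\ell$ satisfies $s(\ell/2)=\lambda(x,y)$.*

*Proof.* Put $b=\sqrt{1-KR^2}$. Map the disk $F\cap\{x_3=R\}$ to $X$ by
$$z=(x_1,x_2,b)/N.$$
This map sends segments to geodesics. It is plainly isometric for $K=0$. For $K=\pm1$ it is isometric because the linear map $(x_1,x_2,Rw,w)\mapsto(x_1,x_2,bw)$ preserves the ambient quadratic forms: indeed $K-R^2=Kb^2$.

The image is the round disk about $(0,0,1)$ of radius $r$, where $s(r)=R$, and $r<\pi/2$ if $K=1$. All such radii occur, so all convex cyclic triangles occur.

In the coordinates $z$, the function $P$ is $R^2z_3/2-q$ for $K=0$ and $Kz_3/b-q$ otherwise. This is a power function vanishing on the boundary circle, so it equals $p_\Delta$.

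Finally, a Lorentz transformation that makes $x+y$ vertical, followed by a rotation, gives
$$x,y=(\pm a,0,a),\qquad a=\lambda(x,y).\tag{4}$$
We have $Ka^2<1$ because $N>0$ at the midpoint. The side is now a diameter of the disk with $R=a$, so $s(\ell/2)=a$. ∎

Let $T$ be an ideal triangulation of a decorated metric $(h,c)$. Each lifted face spans a flat triangle $\Delta$ with vertices in $C$. Let $\phi_\Delta$ be the linear form equal to $1$ on $\Delta$, and let $\Sigma_T$ be the union of these triangles.

Call the edge between $\Delta_1$ and $\Delta_2$ *convex* if $\phi_{\Delta_1}(v_2)\ge1$, where $v_2$ is the opposite vertex of $\Delta_2$. Equivalently, $\phi_{\Delta_1}\ge\phi_{\Delta_2}$ on the cone over $\Delta_2$.

**Lemma 3.** *(a) $\Sigma_T=\Sigma$ if and only if every edge is convex.*

*(b) An edge between two admissible triangles is convex if and only if it is good for the metric induced by $g_K$.*

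*Proof.* (a) Necessity follows from (F1). Conversely, define $\phi$ on $\operatorname{int}F$ to be $\phi_\Delta$ on the cone over each $\Delta$. If every edge is convex, then $\phi$ is locally concave, hence concave. So $\phi\le\phi_\Delta$ for each $\Delta$.

It follows that $\phi_\Delta\ge1$ on $\Sigma_T\supset C$, hence on $E$. Thus $\Delta\subset\partial E$, and $\Sigma_T\subset\Sigma$. Both surfaces meet each interior ray of $F$ exactly once, so they are equal.

(b) Put the edge in position (4), with $\Delta_2$ in $\{x_2\ge0\}$. Then $\phi_{\Delta_i}=(x_3-k_ix_2)/a$ for some slopes $k_i$. The edge is convex exactly when $k_1\le k_2$.

By (3), at the midpoint $(0,0,a)$ we have
$$g_K=\alpha(dx_1^2+dx_2^2)-\beta\,dx_3^2,\qquad dP=\gamma\,dx_3,$$
with $\alpha,\beta,\gamma>0$. In the plane of $\Delta_i$, the normal $\nu$ to the edge is a positive multiple of $(0,1,k_i)$. Lemma 2 therefore gives
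$$\partial_\nu p_i=\frac{\gamma k_i}{\sqrt{\alpha-\beta k_i^2}}.$$
This is strictly increasing in $k_i$. So the edge is also good exactly when $k_1\le k_2$. ∎

**Proposition 4.** *(a) Let $(h,c)\in\mathcal D_K$ and $\Sigma_T=\Sigma$. Then $T$ is a Delaunay triangulation of $\mu=\Psi(h,c)$, with $s(\ell_e/2)=\lambda_e$ on every edge. In particular $\mu\in\mathcal M_K$. Moreover, $P|_\Sigma$ descends to $f_\mu$.*

*(b) Let $T$ be a Delaunay triangulation of $\mu\in\mathcal M_K$. Suppose $(h,c)$ realizes $T$ as an ideal triangulation with $\lambda_e=s(\ell_e/2)$. Then $(h,c)\in\mathcal D_K$ and $\Psi(h,c)=\mu$.*

A triangulation as in (a) always exists: subdivide the faces of $\Sigma/\Gamma$ by diagonals.

*Proof.* (a) By (F1), any face can be moved into a plane $x_3=R>0$, and then $E\subset\{x_3\ge R\}$. If $K=1$, then $(0,0,1)\in\operatorname{int}E$ forces $R<1$. So all triangles are admissible. Now apply Lemmas 2 and 3.

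(b) By Lemma 2, each face of $T$ in $\mu$ is isometric to an admissible triangle. Its vertices have the same Gram matrix as those of the corresponding triangle of $\Sigma_T$. The two triangles therefore differ by a Lorentz transformation.

So $\Sigma_T$ consists of admissible triangles, and $g_K$ induces $\mu$ on $\Sigma_T/\Gamma$. All edges are good, so $\Sigma_T=\Sigma$ by Lemma 3. If $K=1$, admissibility gives $\tau<1$ on $\Sigma$, and (F1) then gives $\mathbb H^2\subset\operatorname{int}E$. ∎

## 4. Proof of the theorem

**Surjectivity.** Given $\mu$, take a Delaunay triangulation (Lemma 5 below). Apply (F2) and Proposition 4(b).

**Injectivity.** Let $\mu=\Psi(h,c)$. By Proposition 4(a), restricting (3) to $\Sigma$ gives (1) on every face. So $\mu$ determines $h$. Since $f_\mu=P$ determines $\tau$, the metric $\mu$ also determines the radial graph $\Sigma$ and its vertex set $C$.

Explicitly, an isometry $\Psi(h,c)\to\Psi(h',c')$ isotopic to the identity preserves $f$, by Lemma 1. By (1), it is an isometry from $h$ to $h'$ on each piece of a common subdivision, and hence globally. Its lift to $\mathbb H^2$ is a Lorentz transformation. This transformation carries $\Sigma$ to $\Sigma'$, and so $C$ to $C'$.

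**Conformal metrics have the same $h$.** For $u\in\mathbb R^V$, let $c_u$ be the decoration obtained from $c$ by multiplying the vectors over each cusp $i$ by $\exp(u_i)$. Every decoration of $h$ has this form. The change multiplies the $\lambda$-length of an edge $ij$ by $\exp\big(\frac{u_i+u_j}2\big)$.

Suppose that $\mu'$ is obtained from $\mu$ by the vertex scaling $u$ on a common Delaunay triangulation. By (F2), choose $(h,c)$ with $\lambda_e=s(\ell_e/2)$ on that triangulation. Proposition 4(b) gives both $\mu=\Psi(h,c)$ and $\mu'=\Psi(h,c_u)$. By injectivity, $h$ is constant along any chain of vertex scalings.

**Metrics with the same $h$ are conformal.** Let $U=\{u:(h,c_u)\in\mathcal D_K\}$. If $u'\le u$ coordinatewise, then (F1) gives $C_u\subset[1,\infty)C_{u'}\subset E_{u'}$, so $E_u\subset E_{u'}$. Thus $U$ is closed under decreasing coordinates. Any two of its points are joined through their coordinatewise minimum, so $U$ is connected.

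It therefore suffices to show that the discrete conformal class of $\Psi(h,c_u)$ is locally constant on $U$.

Fix $u\in U$, and let $u'\in U$ be near $u$. For each face of $\Sigma_u/\Gamma$, choose a lift and slide its vertices along their rays to their positions in $C_{u'}$. Take the convex hull of these finitely many points, and triangulate its side facing the origin without adding vertices. All the points are used, since they lie on distinct extreme rays of $F$.

Radial projection gives an ideal triangulation $T$ that subdivides the faces of $\Sigma_u/\Gamma$ by diagonals. By construction, these diagonals are convex for $c_{u'}$.

Each remaining edge lifts to an edge between two non-coplanar faces of $\Sigma_u$, so its convexity inequality is strict for $c_u$. There are only finitely many subdivisions by diagonals. Hence all these strict inequalities persist for $u'$ close enough to $u$.

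By Lemma 3(a) and Proposition 4(a), $T$ is then Delaunay for both $\Psi(h,c_u)$ and $\Psi(h,c_{u'})$, and the two metrics differ by the vertex scaling $u'-u$. ∎

## 5. Existence of a Delaunay triangulation

This fact is known [ILTC, GGLSW, IPW]. We include a proof so that the argument depends only on (F1)–(F3).

**Lemma 5.** *Every $\mu\in\mathcal M_K$ has a Delaunay triangulation.*

*Proof.* A power function vanishing at both ends of a segment (shorter than $\pi$ if $K=1$) is positive inside it and negative on the rest of its line. By linearity, a power function that is nonnegative at both ends is also positive inside.

Start from any triangulation $T_0$, which exists by (F3) or by the definition of $\mathcal M_1$. We repeatedly flip edges that are not good.

*Flips are possible.* Suppose $e$ is not good. In the notation of Section 2, $p_1(v_2)>0$ and $p_2(v_1)>0$. Thus $p_1\ge0$ at all four vertices, which for $K=1$ places them in an open hemisphere. Since $p_1>0$ inside the segment $v_1v_2$, this segment crosses the line of $e$ inside $e$. So $\Delta_1\cup\Delta_2$ is a strictly convex quadrilateral.

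Its two triangles are distinct faces in $S$. Otherwise, as $S$ is oriented, $e$ would be formed by folding together the two legs of an isosceles face $\Delta$. By symmetry, and since $p_\Delta\ge0$ on $\Delta$, the gradient of $p_\Delta$ at the apex is a nonnegative multiple of the inner bisector. Both inward normal derivatives there would be nonnegative, making $e$ good.

*Flips decrease $f_T$.* Each of $p_1,p_2$ is nonnegative at the vertices of each new triangle, and positive at one of them. By linearity, the flip strictly decreases $f_T$ inside the new triangles. So no triangulation recurs, and $f_T\le M:=\max f_{T_0}$ throughout. If $K=-1$, then $M<1$, because $1-p_\Delta$ is a linear form positive on $\Delta$.

*The process stops.* At the midpoint of an edge of length $\ell$, the value of $f_T$ is $\ell^2/8$ for $K=0$ and $1-1/\cosh(\ell/2)$ for $K=-1$. So edge lengths stay bounded. For $K=1$ they are less than $\pi$.

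Cover $S$ by finitely many small open disks in which the edges of $T_0$ appear as finitely many radii. In such a disk, a geodesic segment avoiding $V$ is radial or turns monotonically about the centre through less than $\pi$. It therefore crosses boundedly many radii.

By the Lebesgue number lemma, our edges cross $T_0$ a bounded number of times. Unfolding the faces of $T_0$ shows that an edge not in $T_0$ is determined by the sequence of sides it crosses. So only finitely many edges can occur, and the process ends at a triangulation whose edges are all good.

*Its faces are cyclic.* Only $K=-1$ needs an argument. From a point inside a face $\Delta$, all but countably many geodesic rays avoid $V$. By Lemma 1(a) and continuity, the linear form $1-p_\Delta$ is at least $1-M>0$ on the whole hyperboloid $X$. Such a form is dual to a timelike vector, so it is a positive multiple of $\cosh\operatorname{dist}(o,\cdot)$ for some $o\in X$. It equals $1$ at the three vertices of $\Delta$, which therefore lie on a circle about $o$. ∎
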